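# MEAN-FIELD LIMITS FOR INTERACTING MULTI-CLASS TRANSMISSIONS: MINIMAL MOMENTS AND UNIFORMITY IN TIME

Claude

*Autonomous unpublished manuscript*

The model of Graham and Robert for several classes of TCP connections sharing a network is studied. Its mean-field limit was known on finite time intervals, without a rate, for initial states with exponential or Gaussian moments. It is shown that a first moment is enough, or a second one when the loss rates can vanish, and optimal rates are obtained. The main result concerns loss rates which add up along the routes. For any topology, any multiplicative factors and any strength of the interaction, the limiting process converges exponentially fast to a unique equilibrium, and the mean-field limit holds *uniformly in time* at rate $N^{-1/2}$. The proof rests on a transport inequality for the invariant distribution of a single connection. A network with three nodes shows that increasing loss rates do not by themselves imply uniqueness of the equilibrium, which disproves a conjecture of Graham, Robert and Verloop.

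**1. Introduction.** The throughput of a connection controlled by an Additive Increase and Multiplicative Decrease (AIMD) algorithm grows linearly between losses, and is multiplied by a factor $r<1$ at each loss. Dumas, Guillemin and Robert [5] derives from the packet dynamics the Markov process with generator
$$af'(x)+\beta x\,(f(rx)-f(x)).$$
Graham and Robert [8] couples a large number of such processes, divided into $K$ classes, through the loads of $J$ nodes. Its main result, Theorem 5.1 there, states that on a finite time interval the connections become independent and follow a nonlinear stochastic differential equation. Three questions are left open: which initial states are admissible, how fast the convergence is, and whether it says anything about a network which has been running for a long time.

*Mean-field analysis with unbounded jump rates.* The size and the rate of the jumps both grow with the state, so that the usual $L^1$ estimates have unbounded coefficients. In [8] these are controlled by an exponential moment of the initial state, and by a Gaussian moment for the natural loss rate $w\beta(u)$. The general theory of Erny [6] for locally Lipschitz McKean–Vlasov equations with jumps also assumes an exponential moment.

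Theorems 4.2 and 5.3 below replace these assumptions by a first moment, which is needed to write the limiting equation. If $\beta$ can vanish a second moment is used, and an example shows that the exponent 2 cannot be lowered. The method is the coupling of Sznitman [13], with a distance which is truncated and then weighted. Truncated distances are used for linear growth-fragmentation equations in Fournier and Perthame [7].

*Long time behavior.* For a single connection, rates of convergence to equilibrium are given in Chafaï, Malrieu and Paroux [3] and Bardet et al. [1]. Monmarché [11] studies nonlinear jump processes, including a mean-field TCP process, when the interaction is small. For the network, the equilibria are characterized in [8] by a fixed point equation. Graham, Robert and Verloop [9] proves uniqueness for trees and for some lines and rings, and conjectures it for all networks with increasing loss rates. Convergence to equilibrium without a smallness assumption does not seem to have been proved, even for one class and one node.

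Assume that the rates of increase $a_k$ are constant and that the loss rates are additive,
$$\beta_k(u)=\delta_k+\sum_{j=1}^J A_{jk}\,d_j(u_j),\tag{1.1}$$
where $A$ is the allocation matrix, $\delta_k>0$, and the $d_j\ge0$ are arbitrary nondecreasing locally Lipschitz functions. Theorem 6.1 shows that the limiting process is globally exponentially stable. Theorem 7.1, the main result, shows that the mean-field approximation has an error of order $N^{-1/2}$ uniformly in time, and in particular in the stationary regime.

For deterministic fluid models, stability under (1.1) goes back to Kelly, Maulloo and Tan [10], and Wen and Arcak [16] explains it by the passivity of the sources. Here the state of a source is a probability distribution. The new ingredient, Proposition 2.4, is that it is still passive, with the squared quadratic Wasserstein distance to equilibrium as its energy. The dissipation of this distance has been used for diffusions by Bolley, Gentil and Guillin [2]. In the present case the natural coupling does not contract it (see [1]), and a rearrangement of the jumps is needed.

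*Outline of the paper.* Section 2 studies one connection with a time-dependent loss rate, and Section 3 defines the network. The limiting process is constructed in Section 4, and the mean-field limit on finite intervals is proved in Section 5. Section 6 is devoted to stability. Section 7 contains the uniform estimate and the counterexample.

**2. A single connection with a variable loss rate.** Fix $a>0$ and $r\in(0,1)$. For a measurable function $\beta$ with values in an interval $[\delta,\Lambda]\subset(0,\infty)$, let
$$dW(t)=a\,dt-(1-r)W(t-)\,\mathcal N([0,\beta(t)W(t-)],dt),$$
where $\mathcal N$ is a Poisson process on $\mathbb R_+^2$ with Lebesgue intensity. The transition operators are denoted by $P^\beta_{s,t}$, and $Bf(x)=x(f(rx)-f(x))$. The Wasserstein distance of order $p$ is $\mathcal W_p$, and $\mu(x^n)$ is the $n$th moment of $\mu$. The letter $C$ denotes constants which may change from line to line.

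For a constant rate $\beta^*\in[\delta,\Lambda]$ and $\rho=a/\beta^*$, there is a unique invariant distribution $\pi$. It has a density, moments of all orders, and mean
$$m^*=\psi(r)\sqrt\rho,\qquad \psi(r)=\sqrt{\frac2\pi}\prod_{n\ge1}\frac{1-r^{2n}}{1-r^{2n-1}};$$
see [5] and Proposition 2.1 of [8]. The balance of the crossings of level $x$ reads $\rho\pi(x)=\int_x^{x/r}y\pi(y)\,dy$. Hence, if $Y$ has distribution $\pi$ and $f$ is $\pi$-integrable,
$$\rho\,\mathbb E f(Y)=\mathbb E\Big(Y\int_{rY}^Yf(x)\,dx\Big).\tag{2.1}$$
The density is positive on $(0,\infty)$. Indeed, a zero at $x>0$ would propagate to $[x,\infty)$, whereas the support is clearly unbounded.

The first lemma is essentially the moment estimate of [1].

LEMMA 2.1. *There are constants $C_n$, depending only on $a,r,\delta$ and $n$, such that $\mathbb EW(t)^n\le C_n$ for $t\ge1$ and any initial state. Moreover $\mathbb EW(t)\le \mathbb EW(0)+C_1$ for $t\ge0$, and*
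$$(1-r)\delta\int_s^t\mathbb EW(\tau)^2\,d\tau\le \mathbb EW(s)+a(t-s).\tag{2.2}$$
*This remains true if $\beta\ge\delta$ is an adapted process which, given the initial state, is bounded on finite intervals.*

PROOF. From a deterministic initial state, the moments satisfy $m_n'\le na\,m_{n-1}-(1-r^n)\delta\, m_{n+1}$. The case $n=1$ gives (2.2). By Jensen's inequality, $y=m_n^{1/n}$ satisfies $y'\le a-cy^2$ with $c=(1-r^n)\delta/n$. Therefore $y(t)\le\sqrt{a/c}+\min(y(0),1/(ct))$. □

The weight $\omega$ in the next proof is adapted from [1].

LEMMA 2.2. *There are $C,\gamma>0$, depending only on $a,r,\delta,\Lambda$, such that*
$$\operatorname{Lip}(P^\beta_{s,t}f)\le Ce^{-\gamma(t-s)}\operatorname{Lip}(f).$$

PROOF. Drive two processes with the same $\mathcal N$, and let $\mathcal G$ be the generator of the pair. At a state $x\ge y$, with $\ell=x-y$, both jump at rate $\beta y$ and the larger one jumps alone at rate $\beta\ell$. Since $|rx-y|\le r\ell+(1-r)y$, one has $\mathcal G\ell\le-(1-r)\delta\ell^2$.

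Put $\kappa=(1-r)/2$, $c=\kappa\min(a,\delta)$, $\varepsilon=c/(4\Lambda)$, and
$$\omega(y)=1+\kappa(1-y)^+,\qquad h=\omega(x\wedge y)\,(\varepsilon\wedge\ell).$$
If $\ell\le\varepsilon$, then $r(1+\kappa)\le1-\kappa$ gives
$$\mathcal Gh\le\ell\,(-a\kappa\mathbf 1_{\{y<1\}}-\beta\kappa y+2\Lambda\varepsilon)\le-c\ell/2.$$
If $\ell>\varepsilon$, then $h$ increases, by at most $\varepsilon$, only when a coordinate lying below $1/r$ jumps. Thus $\mathcal Gh\le2\Lambda\ell/r$, while $\mathcal G\ell\le-(1-r)\delta\varepsilon\ell$.

For a small $\vartheta>0$, the function $D=\ell+\vartheta h$ therefore satisfies $\mathcal GD\le-\gamma D$ for some $\gamma>0$, and $\ell\le D\le(1+2\vartheta)\ell$. □

Let $(\mu_t)$ and $(\mu'_t)$ be the distributions of two integrable processes with rates $\beta$ and $\beta'$. For a Lipschitz function $f$,
$$(\mu_t-\mu_t')(f)=(\mu_s-\mu_s')(P^\beta_{s,t}f)+\int_s^t(\beta-\beta')(\tau)\,\mu'_\tau(BP^\beta_{\tau,t}f)\,d\tau.\tag{2.3}$$
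For a bounded initial state this is the variation of constants formula for $W(t)-at$, a pure jump process with bounded rates. The general case follows by integration, using (2.2) and $|Bg(x)|\le\operatorname{Lip}(g)x^2$. With Lemma 2.2 one gets
$$\mathcal W_1(\mu_t,\mu_t')\le Ce^{-\gamma(t-s)}\mathcal W_1(\mu_s,\mu_s')+C\int_s^te^{-\gamma(t-\tau)}|\beta-\beta'|(\tau)\,\mu'_\tau(x^2)\,d\tau.\tag{2.4}$$

*A transport inequality.* For a nondecreasing function $S:\mathbb R_+\to\mathbb R_+$, define $v(y)=S(y)-y$ and
$$\Psi(y)=-\int_0^yv(z)\,dz,\qquad \Phi(x)=\inf_{y\ge0}\Big(\frac{(x-y)^2}2-\Psi(y)\Big).$$
The function of $y$ in the infimum is convex, with derivative $S(y)-x$. Hence
$$\Phi(x)+\Psi(y)\le (x-y)^2/2,\quad\text{with equality for }x=S(y),\tag{2.5}$$
and $\Phi(x)=\int_0^x(z-T(z))\,dz$, where $T(z)$ is the length of $\{y:S(y)\le z\}$. Put
$$I(y)=S(y)\big[\Phi(S(y))-\Phi(rS(y))\big]+y\big[\Psi(y)-\Psi(ry)\big].$$
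Since $T(z)\le y$ for $z<S(y)$, one has $|I(y)|\le C(S(y)+y)^3$.

The function $I$ may be negative. By (2.1), however, $\pi$ is a mixture of uniform distributions on the intervals $[rL,L]$, and on each of them the average of $I$ has a sign.

LEMMA 2.3. *For every $L>0$,*
$$\int_{rL}^LI(y)\,dy\ge\frac38\Big(\int_{rL}^Lv(y)\,dy\Big)^2.$$

PROOF. Replacing $S$ by $S(L\,\cdot)/L$, one can take $L=1$. Adding opposite constants to $\Phi$ and $\Psi$, one can assume that $\Psi(r)=0$. Write
$$X=S(y),\qquad V(y)=\int_r^yv=-\Psi(y),\qquad \|f\|^2=\int_r^1Xf^2\,dy.$$
By (2.5), $\Phi(X)=v^2/2+V$, so that
$$\int_r^1\big(X\Phi(X)+y\Psi(y)\big)\,dy=\tfrac12\|v\|^2+\tfrac12V(1)^2 .$$
For any measurable $\eta:[r,1]\to[r,1]$, (2.5) also gives $\Phi(rX)\le r^2(X-\eta)^2/2-\Psi(r\eta)$. Since $\Psi(ry)=r\int_y^1v(rz)\,dz$, one obtains
$$2\int_r^1I\ge\|v\|^2-r^2\|X-\eta\|^2+V(1)^2-2Q,\tag{2.6}$$
where
$$Q=r\int_r^1v(rz)\Delta(z)\,dz,\qquad \Delta(z)=\frac{z^2-r^2}2-\int_{\{\eta\le z\}}X\,dy.$$

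The function $\eta$ is chosen so as to match the measures $X\,dy$ and $y\,dy$. Let
$$\zeta(y)=\Big(r^2+2\int_r^yS\Big)^{1/2},\qquad Z=\zeta(1),$$
so that $\zeta\zeta'=X$ and $\zeta^2-y^2=2V$. Define
$$\eta=\zeta\wedge1\ \text{ if }S(r)>r^2,\qquad \eta=(\zeta\vee y)\wedge1\ \text{ if }S(r)\le r^2 .$$
By (2.6), it is enough to show that $2Q\le V(1)^2/4$ and $r\|X-\eta\|\le\|v\|$.

*The bound on $Q$.* Note that $\int_{\{\zeta\le z\}}X\,dy=((z\wedge Z)^2-r^2)/2$. If $S(r)\le r^2$, then $\Delta\ge0$ on $[r,1)$ and $v(rz)\le S(r)-r^2\le0$, so $Q\le0$.

If $S(r)>r^2$, then $\Delta(z)=(z^2-Z^2)^+/2$ on $[r,1)$, and only the case $Z<1$ has to be considered. In this case
$$(1-r)S(r)\le (Z^2-r^2)/2\le(1-r)Z.$$
For $z\in[Z,1]$ it follows that $rv(rz)\le r(Z-rz)\le r(1-r)z\le z/4$. Therefore
$$2Q\le\frac14\int_Z^1z(z^2-Z^2)\,dz=\frac{V(1)^2}4.$$

*The bound on $\|X-\eta\|$.* Define
$$y_1=\sup\{y\in[r,1]:\zeta(y)<1\},\qquad y_2=\sup\big(\{y_1\}\cup\{y\in[r,1]:S(y)<1\}\big).$$
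On $(y_2,1]$ one has $y\le\eta=1\le X$, hence $|X-\eta|\le|v|$. It remains to treat $[r,y_2]$.

Put $E^2=\int_r^{y_2}Xv^2\,dy$ and $\theta=\eta-y$. Since $\eta$ lies between $y$ and $\zeta$,
$$\theta^2\le\frac{4V^2}{(\zeta+y)^2}\le\frac{V^2}{\zeta y}.$$
Let $y\le y_2$. If $V(y)\ge0$, then $V(y)\le\int_r^yv^+$. As $X\ge r$ where $v>0$, the Cauchy–Schwarz inequality gives $V(y)^2\le E^2(y-r)/r$. If $V(y)<0$ and $\theta(y)\ne0$, then $S(r)>r^2$ by the definition of $\eta$, and in the same way $V(y)^2\le E^2(y-r)/r^2$.

On $(r,y_1)$ this gives $r^2X\theta^2\le E^2(1-r/y_1)\,\zeta'$. On $(y_1,y_2)$ one has $\zeta\ge1\ge y$, $V\ge0$ and $X<1$, so that
$$r^2X\theta^2\le E^2\,\frac ry\Big(1-\frac ry\Big)\le E^2\,\frac r{y_1}(1-r).$$
Integrating and using $\zeta(y_1)\le1$, one gets
$$r^2\int_r^{y_2}X\theta^2\,dy\le E^2(1-r)\Big[\Big(1-\frac r{y_1}\Big)+\frac r{y_1}(1-y_1)\Big]=E^2(1-r)^2.$$
Since $X-\eta=v-\theta$, Minkowski's inequality yields
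$$r\Big(\int_r^{y_2}X(X-\eta)^2dy\Big)^{1/2}\le rE+(1-r)E=E.$$
The lemma is proved. □

PROPOSITION 2.4. *Let $\mu_t$ be the distribution of $W(t)$ and $m(t)$ its mean. If $\mu_s(x^2)<\infty$, then for $t\ge s$,*
$$\frac{\mathcal W_2(\mu_t,\pi)^2-\mathcal W_2(\mu_s,\pi)^2}{2\rho}\le-\int_s^t\Big[(\beta-\beta^*)(m-m^*)+\frac{3\beta}{8m^*}(m-m^*)^2\Big]d\tau.\tag{2.7}$$

PROOF. Let $\overline F_\mu(x)=\mu((x,\infty))$ and $G(q)=\int_0^q\overline F_\pi^{-1}$. The monotone coupling is optimal on the line, so $\mathcal W_2(\mu,\pi)^2=\mu(x^2)+\pi(x^2)-2H(\mu)$ with
$$H(\mu)=\iint_{\mathbb R_+^2}\overline F_\mu(x)\wedge\overline F_\pi(y)\,dx\,dy=\int_0^\infty G(\overline F_\mu(x))\,dx.$$

For fixed $t$ and $x$, the function $\tau\mapsto\mathbb P(W(\tau)+a(t-\tau)>x)$ is nonincreasing and absolutely continuous. Its derivative is
$$-\beta(\tau)\,\mathbb E\big(W(\tau);\ rW(\tau)\le x-a(t-\tau)<W(\tau)\big).$$
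Its composition with the absolutely continuous function $G$ thus obeys the chain rule. Translating $\mu$ by $c\ge0$ adds $cm^*$ to $H(\mu)$. With $T_\tau=\overline F_\pi^{-1}\circ\overline F_{\mu_\tau}$, Tonelli's theorem then gives
$$H(\mu_t)-H(\mu_s)=a(t-s)m^*-\int_s^t\beta\,\mathbb E\Big(W\int_{rW}^WT_\tau(x)\,dx\Big)d\tau,$$
where $W=W(\tau)$. On the other hand,
$$\mu_t(x^2)-\mu_s(x^2)=\int_s^t\big(2am-(1-r^2)\beta\mu_\tau(x^3)\big)d\tau,$$
and in particular $\mu_\tau(x^3)<\infty$ for almost all $\tau$. Consequently
$$\frac{\mathcal W_2(\mu_t,\pi)^2-\mathcal W_2(\mu_s,\pi)^2}2=\int_s^t\big(a(m-m^*)-\beta\mathcal D_\tau\big)d\tau,$$
with $\mathcal D_\tau=\mathbb E\big(W\int_{rW}^W(x-T_\tau(x))\,dx\big)$.

Fix such a $\tau$, and let $S$ be the nondecreasing map sending $\pi$ to $\mu_\tau$. Then $T=T_\tau$ and $\mathbb Ev(Y)=m-m^*$. By the definition of $I$ and (2.1),
$$\mathcal D_\tau=\mathbb EI(Y)+\rho(m-m^*).$$
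Relation (2.1), Lemma 2.3 and the Cauchy–Schwarz inequality give
$$\rho\,\mathbb EI(Y)=\mathbb E\Big(Y\int_{rY}^YI\Big)\ge\frac38\,\mathbb E\Big(Y\Big(\int_{rY}^Yv\Big)^2\Big)\ge\frac38\,\frac{\rho^2(m-m^*)^2}{m^*}.$$
Since $a=\rho\beta^*$, relation (2.7) follows. □

*The linear response.* Let $\mathrm{id}(x)=x$ and $\chi(t)=-\pi(BP^{\beta^*}_{0,t}\mathrm{id})$. By Lemma 2.2, $|\chi(t)|\le Ce^{-\gamma t}$.

LEMMA 2.5. (a) *Assume that $|\beta-\beta^*|\le\eta\le1$ on $[\tau,t]$, $\mathcal W_1(\nu,\pi)\le\eta$ and $\nu(x^3)\le C'$. Then, with $C$ depending also on $C'$,*
$$|\nu(BP^\beta_{\tau,t}\mathrm{id})+\chi(t-\tau)|\le C\eta^{1/4}e^{-\gamma(t-\tau)/2}.$$

(b) *If $e$ is bounded and measurable on $[s,t]$ and $z(\tau)=\int_s^\tau\chi(\tau-\sigma)e(\sigma)\,d\sigma$, then*
$$\int_s^tez\ge\frac{3\beta^*}{8m^*}\int_s^tz^2.$$

PROOF. Put $g=P^\beta_{\tau,t}\mathrm{id}$ and $g^*=P^{\beta^*}_{\tau,t}\mathrm{id}$. Relation (2.4), with Lemma 2.1 applied on intervals of unit length, gives $|g-g^*|(x)\le C\eta(1+x)$. Hence $|\nu(Bg-Bg^*)|\le C\eta$.

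Next, $|Bg^*(x)-Bg^*(y)|\le C(x+y)|x-y|$. Under an optimal coupling $(X,Y)$ of $\nu$ and $\pi$,
$$|(\nu-\pi)(Bg^*)|\le C\big(\mathbb E(X+Y)^3\,\mathbb E|X-Y|\big)^{1/2}\le C\eta^{1/2}.$$
The quantity in (a) is thus at most $C\eta^{1/2}$. It is also at most $Ce^{-\gamma(t-\tau)}$ by Lemma 2.2, and the geometric mean of these bounds gives (a).

For (b), start from $\pi$ at time $s$ with $\beta=\beta^*+\varepsilon e$, enlarging $[\delta,\Lambda]$ if necessary. Relation (2.3) with $\mu'\equiv\pi$, together with (a), shows that $m-m^*=-\varepsilon z+O(\varepsilon^{5/4})$ uniformly on $[s,t]$. The left-hand side of (2.7) is nonnegative. Divide (2.7) by $\varepsilon^2$ and let $\varepsilon\downarrow0$. □

**3. The stochastic model of the network.** The model is that of [8]. There are $J$ nodes, $K$ classes, and $N_k$ connections in class $k$. The allocation matrix $A=(A_{jk})$ has nonnegative entries, and $r_k\in(0,1)$. Given an input $(u(t))$ in $\mathbb R_+^J$, a class $k$ connection follows
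$$dX(t)=a_k(X(t),u(t))\,dt-(1-r_k)X(t-)\,\mathcal N\big([0,b_k(X(t-),u(t-))],dt\big).\tag{3.1}$$

Put $p_k^N=N_k/(N_1+\dots+N_K)$. In the network, the throughputs $W^N_{n,k}$, $1\le n\le N_k$, solve (3.1) with independent Poisson processes $\mathcal N_{n,k}$ and the common input
$$\overline U^N_j(t)=\sum_{k=1}^KA_{jk}\,p^N_k\,\overline W^N_k(t),\qquad \overline W_k^N(t)=\frac1{N_k}\sum_{n=1}^{N_k}W^N_{n,k}(t).$$
The Poisson processes are independent of the initial state. The empirical distribution of class $k$ at time $t$ is $\mu_k^N(t)$.

Given a probability vector $p=(p_k)$, the *nonlinear process* $(W_k(t),1\le k\le K)$ solves (3.1) with the input
$$u_{W,j}(t)=\sum_{k=1}^KA_{jk}\,p_k\,m_k(t),\qquad m_k(t)=\mathbb EW_k(t).\tag{3.2}$$
The distribution of $W_k(t)$ is $\nu_k(t)$.

CONDITION (H$_q$), $q\in\{1,2\}$. The functions $a_k,b_k$ are nonnegative and the $a_k$ are bounded by a constant $\|a\|$. For every $R$ there is $L$ such that, for $w,w'\ge0$ and $u,u'\in[0,R]^J$,
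$$|a_k(w,u)-a_k(w',u')|\le L(|w-w'|+\|u-u'\|),$$
$$|b_k(w,u)-b_k(w',u)|\le L|w-w'|,$$
$$|b_k(w,u)-b_k(w,u')|\le L\big(1+w^{q-1}+b_k(w,u)\big)\|u-u'\|.$$

Both cases of Condition (C) of [8] are included. A Lipschitz function $b_k$ satisfies (H$_1$). The function $b_k=w\beta_k(u)$, with $\beta_k$ locally Lipschitz, satisfies (H$_2$), and it satisfies (H$_1$) if $\beta_k$ is positive.

Any solution of (3.1) obeys $X(t)\le X(0)+\|a\|t$. Given the initial state, the jump rates of the network are therefore bounded on finite intervals, and the network is well defined.

*Notation and conventions.* The maximum norm is $\|\cdot\|$, and $\|z\|_T=\sup_{t\le T}\|z(t)\|$. The expectation given the initial state is $\mathbb E^0$. One sets $M=\min_kN_k$ and, for $K$-tuples of distributions, $\mathcal W(\mu,\nu)=\sum_k\mathcal W_1(\mu_k,\nu_k)$.

As in [8], a system is *multi-exchangeable* if its distribution is invariant under permutations within each class. It is *$(\nu_k)$-multi-chaotic* if any fixed finite set of its components converges in distribution to independent variables, those of class $k$ having distribution $\nu_k$.

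**4. Analysis of the nonlinear limiting process.** Two states are compared by means of
$$d(x,y)=(1\wedge|x-y|)(1+x\vee y)\ \ge\ |x-y|.$$

LEMMA 4.1. *Assume* (H$_q$). *Let $X$ and $Y$ solve* (3.1) *on $[0,T]$ with the same Poisson process and with adapted inputs $u'$ and $u$, respectively, taking values in $[0,R]^J$. Put*
$$g(t)=(1+Y(t))\big(1+Y(t)^{q-1}+b_k(Y(t),u(t))\big).$$
*There is a nondecreasing adapted process $\Delta$, with $\Delta(0)=d(X(0),Y(0))$ and $\|X-Y\|_t\le\Delta(t)$, whose compensator has a density bounded by $C(\Delta+g\|u-u'\|)$. Moreover,*
$$\mathbb E^0\Big(\int_0^Tg(t)\,dt\Big)^2\le C(1+Y(0))^{2q}.\tag{4.1}$$
*The constant $C$ depends only on $R$, $T$ and the coefficients.*

PROOF. Between jumps, $d(X,Y)$ grows at rate at most $Cd(X,Y)+L(2+Y)\|u-u'\|$. A common jump does not increase it. Neither does a jump of only one process when $|X-Y|\ge1$, because then $d(X,Y)=1+X\vee Y$.

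When $|X-Y|<1$, a jump of only one process increases $d(X,Y)$ by at most $1+X\vee Y\le2+Y$. Such jumps occur at rate at most
$$L|X-Y|+L(1+Y^{q-1}+b_k(Y,u))\|u-u'\|.$$
Define $\Delta$ by adding to $d(X(0),Y(0))$ the integral of the above growth rate and the amounts $1+X\vee Y$ at these jumps. It has the required properties.

For (4.1), note that $g\le C(1+Y)^q+Yb_k(Y,u)$. The process $Q(t)=(1-r_k)\int_0^tYb_k(Y,u)\,ds$ is the compensator of the sum of the jump sizes of $Y$, and this sum is at most $c=Y(0)+\|a\|T$. The conditional expectation of $Q(T)-Q(t)$ given the past is thus at most $c$. Hence
$$\mathbb E^0Q(T)^2=2\,\mathbb E^0\int_0^T(Q(T)-Q(t))\,dQ(t)\le2c^2.\qquad\square$$

For deterministic inputs, Gronwall's lemma gives, for $t\le T$,
$$\mathbb E^0\|X-Y\|_t\le Cd(X(0),Y(0))+C\int_0^t\mathbb E^0g(s)\,\|u(s)-u'(s)\|\,ds.\tag{4.2}$$

THEOREM 4.2. *Under* (H$_q$), *if $\mathbb E\|W(0)\|^q<\infty$, there is pathwise existence and uniqueness for the nonlinear equation* (3.1)–(3.2).

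PROOF. Fix $T$ and let $R=\max_j\sum_kA_{jk}(m_k(0)+\|a\|T)$. For a measurable $u:[0,T]\to[0,R]^J$, let $Y_k^u$ solve (3.1) starting from $W_k(0)$. Put $(\Theta u)_j(t)=\sum_kA_{jk}p_k\mathbb EY^u_k(t)$. The function $\Theta u$ has values in $[0,R]^J$, and the solutions correspond to the fixed points of $\Theta$.

By bounding the probability of a jump, one gets
$$\mathbb E|Y_k^u(t+h)-Y^u_k(t)|\le\|a\|h+\mathbb E\big[(W_k(0)+\|a\|T)\,\big(1\wedge Ch(1+W_k(0))\big)\big].$$
The range of $\Theta$ is therefore equicontinuous. By (4.1) and (4.2), for each $u$ there is an integrable function $\phi_u$ such that, for all $u'$,
$$\|\Theta u(t)-\Theta u'(t)\|\le\int_0^t\phi_u(s)\|u(s)-u'(s)\|\,ds.$$
Hence $\Theta$ is continuous for the uniform norm, and Schauder's theorem gives a fixed point. Gronwall's lemma shows that it is unique. □

*The exponent $q=2$ cannot be lowered.* Take $J=K=1$, $A=1$, $a\equiv0$, and $\mathbb P(W(0)>x)=x^{-\alpha}$ for $x\ge1$, with $1<\alpha<2$. Let $b(w,u)=w\,(m(0)-u)^+$.

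Let $Z$ be the process which starts from $W(0)$ and jumps from $x$ to $rx$ at rate $x$, and put $f(s)=m(0)-\mathbb EZ(s)$. The event $\{Z(0)>1/s\}$ shows that $f(s)\ge(1-r)(1-e^{-1})s^{\alpha-1}$ for $s\le1$. The equation $\sigma'=f(\sigma)$, $\sigma(0)=0$, thus has a positive solution as well as the null one. For each of them, the process with loss rate $w\sigma'(t)$ has mean $m(0)-f(\sigma(t))$, and so solves the nonlinear equation. Uniqueness fails, although all moments of order less than $\alpha$ are finite.

**5. The mean-field limit on finite time intervals.** Let $W$ be a nonlinear process. Let $Y_{n,k}$ solve (3.1) with input $u_W$, Poisson process $\mathcal N_{n,k}$ and initial value $W^N_{n,k}(0)$. Given the initial state, these processes are independent. With $\overline Y_k$ their average over class $k$, define
$$D^N_T=\sum_k\frac1{N_k}\sum_n\|W^N_{n,k}-Y_{n,k}\|_T,\qquad F_T^N=\sum_k\|\overline Y_k-m_k\|_T,$$
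$$\sigma_N=\sum_k\frac1{N_k}\Big(\sum_n(1+W^N_{n,k}(0))^2\Big)^{1/2}.$$

LEMMA 5.1. *One has $\mathbb E^0\|\overline Y_k-\mathbb E^0\overline Y_k\|_T\le C\sigma_N$. If the initial values are independent, those of class $k$ having distribution $\nu_k(0)$, then $\mathbb EF^N_T\le C\,\mathbb E\sigma_N$.*

PROOF. Each $Y_{n,k}$ is the difference of two nonnegative nondecreasing processes bounded by $W^N_{n,k}(0)+\|a\|T$. It is therefore enough to show that, for independent integrable processes $Z_n$ which are nonnegative and nondecreasing,
$$\mathbb E\Big\|\sum_n(Z_n-\mathbb EZ_n)\Big\|_T\le C\,\mathbb E|Z(T)|,$$
where $|\cdot|$ is the Euclidean norm.

For $s\le t$ one has $|Z(t)-Z(s)|^2\le|Z(t)|^2-|Z(s)|^2$. The curve $(Z(t),t\le T)$ is thus covered by $1+\varepsilon^{-2}$ balls of radius $\varepsilon|Z(T)|$. The claim follows from symmetrization and Dudley's entropy bound for Rademacher sums; see Lemma 2.3.1 and Corollary 2.2.8 of [15]. □

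PROPOSITION 5.2. *Assume* (H$_q$) *and $\nu_k(0)(x^q)\le R$ for all $k$. On the event $\Omega_R=\{\mu^N_k(0)(x^q)\le R\text{ for all }k\}$,*
$$\mathbb E^0D^N_T\le C\big(\mathbb E^0F^N_T+\sigma_N+\|p^N-p\|\big),$$
*where $C$ depends only on $R$, $T$ and the coefficients.*

PROOF. On $\Omega_R$, the quantities $\|\overline U^N\|_T$, $\|u_W\|_T$, $D^N_T$ and $\sigma_N$ are bounded by a constant. Apply Lemma 4.1 to each pair $(W^N_{n,k},Y_{n,k})$. Let $\overline\Delta$ and $\overline g\ge1$ be the sums over $k$ of the class averages of the resulting processes.

With $\xi(t)=F^N_t+\|p^N-p\|$, one has $\|\overline U^N-u_W\|\le C(\overline\Delta+\xi)$. The compensator of $\overline\Delta$ therefore has a density bounded by $C'\,\overline g\,(\overline\Delta+\xi)$ for some constant $C'$. Put $\Gamma(t)=C'\int_0^t\overline g$. Integration by parts gives
$$\mathbb E^0\big(e^{-\Gamma(T)}\overline\Delta(T)\big)\le\mathbb E^0\int_0^Te^{-\Gamma}\xi\,d\Gamma\le\mathbb E^0\xi(T).$$

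If $q=2$, then $g\le C(1+Y)^2$ and $\Gamma(T)$ is bounded by a constant $C''$. If $q=1$, relation (4.1) and independence show that $\Gamma(T)$ has conditional mean at most some $C''$ and conditional variance at most $C\sigma_N^2$. In both cases $\mathbb P^0(\Gamma(T)>C''+1)\le C\sigma_N$. One concludes by bounding $D^N_T$ by a constant on this event and by $\overline\Delta(T)$ on its complement. □

THEOREM 5.3. *Assume* (H$_q$), *and let $T>0$.*

(1) *Suppose that $M\to\infty$ and $p^N\to p$. Suppose that the initial states are multi-exchangeable and $(\nu_k(0))$-multi-chaotic, and that the variables $W^N_{1,k}(0)$ are uniformly integrable and bounded in $L^q$. Then $\mathbb E(D^N_T+F^N_T)\to0$. In particular $\mathbb E\|\overline W^N_k-m_k\|_T\to0$, and the processes $(W^N_{n,k})$ are multi-chaotic, with the distributions of the processes $W_k$ as limits.*

(2) *Suppose that $q=1$ and that the initial values are independent, those of class $k$ having a distribution $\nu_k(0)$ with a finite moment of order $\alpha\in(1,2]$. Then*
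$$\mathbb E(D^N_T+F^N_T)\le C\big(M^{1/\alpha-1}+\|p^N-p\|\big).$$

PROOF. (1) By Fatou's lemma, $\nu_k(0)(x^q)<\infty$. For every $c>0$,
$$\mathbb E\sigma_N\le\sum_k\Big(\frac{1+c}{\sqrt{N_k}}+\mathbb E\big(W^N_{1,k}(0);\,W^N_{1,k}(0)>c\big)\Big),$$
so $\mathbb E\sigma_N\to0$.

Let $h_{k,t}(x)$ be the mean at time $t$ of the solution of (3.1) with input $u_W$ starting from $x$. By (4.2), the functions $h_{k,t}$, $t\le T$, are equicontinuous on compact sets, and they are bounded by $x+\|a\|T$. Chaoticity implies that $\mu_k^N(0)$ converges weakly to $\nu_k(0)$ in probability. Together with uniform integrability this gives
$$\mathbb E\|\mathbb E^0\overline Y_k-m_k\|_T=\mathbb E\sup_{t\le T}\big|(\mu^N_k(0)-\nu_k(0))(h_{k,t})\big|\to0.$$
By Lemma 5.1, $\mathbb EF^N_T\to0$.

Proposition 5.2 now gives $\mathbb E(D^N_T;\Omega_R)\to0$ for every large $R$. One always has
$$D^N_T\le C\Big(1+\sum_k\overline W^N_k(0)\Big).\tag{5.1}$$
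These variables are uniformly integrable, and $\sup_N\mathbb P(\Omega_R^c)\to0$ as $R\to\infty$. Hence $\mathbb ED^N_T\to0$.

By exchangeability, $\mathbb E\|W^N_{n,k}-Y_{n,k}\|_T\to0$ for fixed $n$ and $k$. Finally, take any finite set of the $Y_{n,k}$ and realize the convergence of their initial values almost surely. By (4.2), they converge in probability, for the norm $\|\cdot\|_T$, to independent copies of the processes $W_k$.

(2) The $\ell^2$ norm is bounded by the $\ell^\alpha$ norm, so Jensen's inequality gives $\mathbb E\sigma_N\le CM^{1/\alpha-1}$. Apply Lemma 5.1 and Proposition 5.2 with $R=1+\|m(0)\|$. On $\Omega_R^c$ one has $F^N_T\ge F^N_0>1$, and then (5.1) gives $D^N_T\le CF^N_T$. □

Part (1) contains Theorem 5.1 of [8]. The exponent in (2) is optimal already at time 0. This follows from the central limit theorem if $\alpha=2$, and from its stable version, for Pareto distributions of index slightly larger than $\alpha$, if $\alpha<2$.

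**6. Stability of the equilibrium.** The following assumption is in force in Theorems 6.1 and 7.1.

CONDITION (M). The $a_k$ are positive constants, and $b_k(w,u)=w\beta_k(u)$ with $\beta_k$ locally Lipschitz and $\beta_k\ge\delta>0$. With $\widehat\beta_k(z)=\beta_k\big((\sum_lA_{jl}p_lz_l)_{1\le j\le J}\big)$, there are weights $c_k>0$ such that
$$\sum_kc_k\big(\widehat\beta_k(z)-\widehat\beta_k(z')\big)(z_k-z_k')\ge0,\qquad z,z'\in\mathbb R_+^K.\tag{6.1}$$

Condition (M) implies (H$_1$). It holds for the additive rates (1.1), on any network, when all the $p_k$ are positive. Indeed, with $c_k=p_k$ the sum in (6.1) equals
$$\sum_j(d_j(u_j)-d_j(u_j'))(u_j-u'_j),$$
where $u$ and $u'$ are the loads associated with $z$ and $z'$.

An *equilibrium* is a $K$-tuple of distributions with finite means from which $\nu(t)=(\nu_k(t))$ is constant in time.

THEOREM 6.1. *Under* (M) *there is a unique equilibrium $\pi=(\pi_k)$. There is $\gamma_0>0$ and, for each $R$, a constant $C_R$ such that any two nonlinear processes with initial means at most $R$ satisfy*
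$$\mathcal W(\nu(t),\nu'(t))\le C_Re^{-\gamma_0t}\,\mathcal W(\nu(0),\nu'(0)),\qquad t\ge0.\tag{6.2}$$

PROOF. The map $z\mapsto(\psi(r_k)(a_k/\widehat\beta_k(z))^{1/2})$ is continuous and bounded on $\mathbb R_+^K$, so it has a fixed point $m^*$ by Brouwer's theorem. Put $\beta^*_k=\widehat\beta_k(m^*)$ and $\rho_k=a_k/\beta_k^*$. The corresponding invariant distributions $\pi_k$ of Section 2 form an equilibrium. Its uniqueness will follow from (6.2).

By Lemma 2.1, after time 1 the moments of any solution are bounded, and its rates $\widehat\beta_k(m(t))$ lie in a fixed interval $[\delta,\Lambda]$. The constants in the first two steps therefore do not depend on the initial state.

*Step 1: uniform convergence to $\pi$.* Let $\mathcal L(t)=\sum_kc_k\mathcal W_2(\nu_k(t),\pi_k)^2/(2\rho_k)$. Summing (2.7) over the classes and using (6.1), one finds that $\mathcal L$ is nonincreasing on $[1,\infty)$ and that
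$$\int_1^\infty\|m(t)-m^*\|^2dt\le C\mathcal L(1)\le C.$$
Relation (2.4) and Young's convolution inequality then give $\int_1^\infty\mathcal W(\nu(t),\pi)^2dt\le C$.

The inequality $(\mathbb E|X-Y|^2)^2\le\mathbb E|X-Y|\,\mathbb E|X-Y|^3$ shows that $\mathcal L(t)^2\le C\,\mathcal W(\nu(t),\pi)$. Since $\mathcal L$ is nonincreasing, $(t-1)\mathcal L(t)^4\le C$.

Hence, for each $\eta\in(0,1]$, there is $s_0\ge1$ after which every solution satisfies $\mathcal W(\nu(t),\pi)\le\eta$ and $\|\widehat\beta(m(t))-\beta^*\|\le\eta$.

*Step 2: contraction after time $s_0$.* For two solutions put
$$D(t)=\mathcal W(\nu(t),\nu'(t)),\qquad y=m-m',\qquad e=\widehat\beta(m)-\widehat\beta(m').$$
Fix $s_0\le s<s'$. Let $\langle f,g\rangle=\sum_kc_k\int_s^{s'}f_kg_k$, with associated norm $|\cdot|$. Then $|e|\le C|y|$, and $\langle e,y\rangle\ge0$ by (6.1).

Let $z_k(t)=\int_s^t\chi_k(t-\tau)e_k(\tau)\,d\tau$, where $\chi_k$ is the linear response of class $k$. By (2.3), Lemma 2.2 and Lemma 2.5(a), one can write $y=w-z$ with
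$$|w_k(t)|\le Ce^{-\gamma(t-s)}D(s)+C\eta^{1/4}\int_s^te^{-\gamma(t-\tau)/2}|e_k(\tau)|\,d\tau.$$
Thus $|w|\le CD(s)+C\eta^{1/4}|y|$. On the other hand, Lemma 2.5(b) gives
$$|z|^2\le C\langle e,z\rangle=C\big(\langle e,w\rangle-\langle e,y\rangle\big)\le C|y|\,|w|.$$
It follows that $|y|\le|w|+C(|y||w|)^{1/2}$, and hence $|y|\le C|w|$. None of these constants depends on $\eta$, $s$ or $s'$. Choosing $\eta$ small enough, one gets $|y|\le CD(s)$.

Let $s'\to\infty$ and insert this bound in (2.4). For every $s\ge s_0$,
$$\sup_{t\ge s}D(t)\le CD(s),\qquad\int_s^\infty D(t)^2dt\le CD(s)^2.$$
Therefore $TD(s+T)^2\le C\int_s^{s+T}D^2\le CD(s)^2$, so that $D(s+T)\le D(s)/2$ for a fixed large $T$. This gives $D(t)\le Ce^{-\gamma_0(t-s_0)}D(s_0)$ for $t\ge s_0$.

*Step 3: the interval $[0,s_0]$.* The means remain bounded by $R+C$. By (2.4),
$$D(t)\le C_RD(0)+C_R\int_0^t\sum_k\nu'_k(\tau)(x^2)\,D(\tau)\,d\tau.$$
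Relation (2.2) and Gronwall's lemma give $D(t)\le C_RD(0)$ on $[0,s_0]$. The theorem is proved. □

**7. The mean-field limit uniformly in time.** Put $\varepsilon_N=M^{-1/2}+\|p^N-p\|$.

THEOREM 7.1. *Assume Condition* (M).

(1) *If the initial values are independent, those of class $k$ having a distribution $\nu_k(0)$ with a finite second moment, then*
$$\sup_{t\ge0}\,\mathbb E\big|\overline W^N_k(t)-\mathbb EW_k(t)\big|+\sup_{t\ge1}\,\mathbb E\,\mathcal W(\mu^N(t),\nu(t))\le C\varepsilon_N.$$

(2) *There are $C,\gamma_1>0$ such that, for every $N$ and every initial state,*
$$\mathbb E\,\mathcal W(\mu^N(t),\pi)\le C\big(e^{-\gamma_1t}+\varepsilon_N\big),\qquad t\ge1.$$
*In particular, $\mathbb E\,\mathcal W(\mu^N,\pi)\le C\varepsilon_N$ under every invariant distribution of the network.*

PROOF. The following classical bound will be used. If $\widehat\mu$ is the empirical distribution of $n$ independent variables whose distributions have average $\mu$, then
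$$\mathbb E\,\mathcal W_1(\widehat\mu,\mu)=\int_0^\infty\mathbb E|\overline F_{\widehat\mu}-\overline F_\mu|\,dx\le\frac1{\sqrt n}\int_0^\infty\overline F_\mu^{\,1/2}dx\le\frac{C(1+\mu(x^3))}{\sqrt n}.\tag{7.1}$$

Let $(\nu(t))$ be any solution of the nonlinear equation, and put $e(t)=\mathbb E\,\mathcal W(\mu^N(t),\nu(t))$. By Lemma 2.1, there is $C_0$ which bounds $\sum_km_k(t)$ and $\sum_k\mathbb E\overline W^N_k(t)$ for all $t\ge1$, all $N$ and all initial states. Take $R=5C_0$, and choose $T\ge1$ such that $C_Re^{-\gamma_0T}\le1/2$ in (6.2). It will be shown that
$$e(s+T)\le e(s)/2+C\varepsilon_N,\qquad s\ge1.\tag{7.2}$$

Condition on the state of the network at time $s$. If $\sum_k\overline W^N_k(s)>R$, then $\mathcal W(\mu^N(s),\nu(s))\ge4C_0$. The conditional expectation of $\mathcal W(\mu^N(s+T),\nu(s+T))$ is at most $2C_0$, hence at most half of this quantity.

Otherwise, let $\widetilde\nu$ be the nonlinear solution starting from $\mu^N(s)$. By (6.2),
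$$\mathcal W(\widetilde\nu(T),\nu(s+T))\le\tfrac12\mathcal W(\mu^N(s),\nu(s)).$$
Restart the network at time $s$ and build the processes $Y_{n,k}$ of Section 5 from $\widetilde\nu$. The average over $n$ of their conditional distributions is exactly $\widetilde\nu_k$. By Lemma 5.1, Proposition 5.2, relation (7.1) and Lemma 2.1, the conditional expectation of $\mathcal W(\mu^N(s+T),\widetilde\nu(T))$ is at most $C(\sigma_N(s)+\varepsilon_N)$. Here $\sigma_N(s)$ is computed from the state at time $s$. Since $s\ge1$, Lemma 2.1 gives $\mathbb E\sigma_N(s)\le CM^{-1/2}$. This proves (7.2).

For (2), take $\nu\equiv\pi$ and iterate (7.2), starting from the bound $e\le2C_0$ on $[1,1+T]$. For an invariant distribution, let $t\to\infty$.

For (1), Theorem 5.3(2) and (7.1) give $e\le C\varepsilon_N$ on $[1,1+T]$, and (7.2) extends this to $[1,\infty)$. The difference of the means is bounded by $e(t)$ for $t\ge1$, and by Theorem 5.3(2) for $t\le1$. □

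The rate $M^{-1/2}$ in (1) is optimal, by the central limit theorem at time 0. Part (2) shows that the limits $N\to\infty$ and $t\to\infty$ can be exchanged. The fixed point equation of [8] thus gives the stationary throughputs of the finite network up to an error of order $\varepsilon_N$.

*A linear network with two equilibria.* Condition (6.1) cannot be replaced by the assumption that each $\beta_k$ increases with the loads on its route. The mechanism, namely classes which react to different congestion signals, is the one found by Tang et al. [14] for deterministic models.

Take three nodes and three classes, with routes $\{1,2\}$, $\{1,2,3\}$ and $\{2,3\}$. Let $A$ be the corresponding $0$–$1$ matrix, and $r_k=r$. Choose $s>0$ so that
$$p_1=p_3=\frac{s}{\psi(r)}\sqrt{\frac{18}{17}},\qquad p_2=\frac{8s}{\psi(r)\sqrt{31}}$$
sum to 1. Let $\varepsilon=1/100$. Let $f$ and $g$ be smooth, bounded, Lipschitz and strictly increasing functions which vanish at 0 and satisfy
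$$f(4s)=g(6s)=\varepsilon,\qquad f(5s)=g(7s)=1+\varepsilon.$$
Take $a_k=1$ and
$$\beta_k(u)=\big(\tfrac1{17}-\varepsilon+f(u_k)\big)\big(1-\varepsilon+g(u_2)\big),\qquad k=1,3,$$
$$\beta_2(u)=\big(2-2\varepsilon+f(u_1)+f(u_3)\big)\big(\tfrac1{31}-\varepsilon+g(u_2)\big).$$
Each $\beta_k$ is positive, smooth and Lipschitz. It depends only on the nodes of its route and is strictly increasing in each of their loads.

An equilibrium is obtained from any solution of $u=Ax$ with $x_k=p_k\psi(r)\beta_k(u)^{-1/2}$. There are at least two:

| $u$ | $\beta_1=\beta_3$ | $\beta_2$ | $x$ |
|---|---|---|---|
| $(5s,6s,5s)$ | $18/17$ | $4/31$ | $(s,4s,s)$ |
| $(4s,7s,4s)$ | $2/17$ | $64/31$ | $(3s,s,3s)$ |

This disproves the conjecture in the introduction of [9].

The equilibria depend only on the ratios $a_k/\beta_k$. One may therefore regard the first factor of each $\beta_k$ as a round trip time $1/a_k(u)$, and keep only the second factor as the loss rate. The resulting network has the form (3.2) of [8], with additive delays and additive losses, and it has the same two equilibria. The assumption that the $a_k$ are constant thus cannot simply be removed from Theorem 6.1.

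*Loss rates depending on the total load of a route.* The other family studied in [8] and [9] is $\beta_k(u)=g_k(\sum_jA_{jk}u_j)$, with $g_k$ positive and nondecreasing and $a_k$ constant. Its equilibrium is unique on every network. Indeed, at an equilibrium $x_k$ is a nonincreasing function of $(A^{\mathsf T}Ax)_k$. Two equilibria therefore satisfy $(x-x')^{\mathsf T}A^{\mathsf T}A(x-x')\le0$, so that $Ax=Ax'$.

When the $p_k$ are positive, Condition (M) holds for this family if the $g_k$ are affine with positive slopes. Global stability for general $g_k$ is not proved here.
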